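# A short proof of the Miao–Piubello estimate for the Bartnik mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Piubello bounded the Bartnik mass of a nonnegatively curved sphere in terms of its area, its total mean curvature and a roundness constant $\zeta$. They also bounded $\zeta$ in terms of the pinching ratio $\kappa=\max K/\min K$. We give a short proof of the whole theorem, for the same $\zeta$ and with explicit constants. The main new point is that the balanced conformal factor satisfies $\varphi\le\kappa-1$. This follows from the classical isoperimetric inequality applied to round caps, and it replaces the a priori estimates for prescribed Gauss curvature on which the original proof relies.

## 1. Introduction

All data are smooth. Let $\gamma$ be a metric with Gauss curvature $K\ge0$ on a two-sphere $\Sigma$, and let $H>0$ be a function on $\Sigma$. Put
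$$
r_\gamma=\sqrt{\frac{|\Sigma|_\gamma}{4\pi}},\qquad h=\frac1{8\pi r_\gamma}\int_\Sigma H\,d\mu_\gamma .
$$

The Bartnik mass $\mathfrak m_B(\Sigma,\gamma,H)$ is the infimum of the ADM masses of admissible extensions. These are asymptotically flat 3-manifolds of nonnegative scalar curvature whose boundary has metric $\gamma$ and mean curvature $H$. One also requires either that there be no closed minimal surfaces or that the boundary be outer-minimizing. Our extensions satisfy both conditions.

A *path from $\gamma$* is a smooth family of metrics $(\gamma_t)_{0\le t\le1}$ with a fixed area form, such that $\gamma_0=\gamma$, $\gamma_1$ is round, and $K_{\gamma_t}>0$ for $t>0$. Exactly as in [MP], define
$$
\alpha(t)=\tfrac18\max_\Sigma|\dot\gamma_t|^2_{\gamma_t},\qquad
\beta(t)=r_\gamma^2\min_\Sigma K_{\gamma_t},\qquad
\zeta(\gamma)=\inf_{\text{paths}}\int_0^1\sqrt{\frac{\alpha}{4\beta}}\,dt .
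$$
All three quantities are invariant under scaling.

**Theorem.** *The number $\zeta(\gamma)$ is finite, and*
$$
\mathfrak m_B(\Sigma,\gamma,H)\le\frac{r_\gamma}{2}\Big[\big(1+\zeta(\gamma)h\big)^2-h^2\Big].\tag{1}
$$
*If $K>0$ and $\kappa=\max K/\min K$, then*
$$
\zeta(\gamma)\le 4Ne^{7\pi N},\qquad\text{where } N=51\big(e^{3(\kappa-1)}-1\big).\tag{2}
$$
*In particular, $\zeta(\gamma)\le1000(\kappa-1)$ if $\kappa\le1+10^{-4}$.*

### Previous results

With unspecified constants in the bounds for $\zeta$, this is the main theorem of Miao and Piubello [MP, Theorem 1.1]. Theirs is the only proof I know of. The round case is due to Miao [M].

The related bound $\mathfrak m_B\le r_\gamma/2$ was proved by Mantoulidis and Schoen [MS] for $H=0$ and $\lambda_1(-\Delta+K)>0$. For $H>0$ it was proved by Miao and Xie [MX] when $K>0$, in [MP] when $K\ge0$, and by Chau and Han [CH] when $\lambda_1(-\Delta+K)\ge0$. That bound does not involve $h$ and does not imply (1).

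### What is new

We keep the extension metric of [MX, MP] and the conformal path of [MS], and rederive what we need about them. The three estimates that make up the proof in [MP] are replaced as follows.

1. **The conformal factor.** This is the deepest step in [MP]. It quotes an a priori estimate of Chang, Gursky and Yang [CGY], which rests on Moser–Trudinger-type inequalities and has no explicit constants (see the discussion in [F, §3.3]). For $\kappa$ near $1$ it quotes a second estimate, of Shi, Wang and Wu [SWW]. We use neither. We prove $\varphi\le\kappa-1$ for all $\kappa$ by integrating one differential inequality (Lemma 1).

2. **The mass inequality.** In [MP] a general bound with nested exponential integrals is derived and extended to $C^1$ parametrizations, and a parametrization is then found from an auxiliary ODE. We use a constant barrier instead.

3. **The cost of the path.** One bound for the Green function of the round sphere (Lemma 2) replaces the $L^p$, Sobolev and Schauder estimates and the Hölder norm computations.

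To my knowledge, Lemma 1 and the explicit bound (2) are new.

### Results used

Besides uniformization and standard parabolic existence theory, we quote three facts.

**(A) Round ends** (Bartnik [B]; Shi and Tam [ST, Theorem 2.1]). Let $\sigma$ be the unit round metric, and let $u>0$ solve $2ru_r=u^2\Delta_\sigma u+u-u^3$ on $[R,\infty)\times S^2$. Then $u^2dr^2+r^2\sigma$ is asymptotically flat, and $u=1+m/r+O(r^{-2})$, where $m$ is its ADM mass.

**(B) Balancing** (Hersch [H]). Any smooth positive measure on $S^2\subset\mathbb R^3$ can be moved by a Möbius transformation so that its centre of mass is the origin.

**(C) The Alexandrov–Bol isoperimetric inequality** ([BZ, §2.2]; it is also immediate from [T, Theorem 1]). For a smooth Riemannian disc $D$ and any real $k$,
$$
|\partial D|^2\ge|D|\Big(4\pi-k|D|-2\int_D(K-k)_+\Big).
$$

Facts (A) and (B) are used in [MP] as well.

By scaling, we assume from now on that $|\Sigma|_\gamma=4\pi$. We write $\langle\cdot\rangle$ for the average over the sphere and $\|\cdot\|$ for the supremum norm.

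## 2. Proof of the mass inequality

Fix a path from $\gamma$ and a number $L>\int_0^1\sqrt{\alpha/4\beta}\,dt$. Section 4 provides a path for which this integral is finite. In this section, averages refer to the common area form of the metrics $\gamma_t$.

**The extension.** Put $R=(1+Lh)^2$. Let $t:[1,\infty)\to[0,1]$ be a smooth function, chosen below, with $t(1)=0$ and $t=1$ on $[R,\infty)$. On $[1,\infty)\times\Sigma$ consider
$$
g=u^2dr^2+r^2\gamma_{t(r)} .
$$
Since $\dot\gamma_t$ is trace-free, the level spheres of $r$ have mean curvature and second fundamental form satisfying
$$
H_r=\frac2{ru},\qquad |\mathrm{II}|^2=\frac{2(1+q)}{r^2u^2},\qquad\text{where } q=\tfrac18r^2t'^2|\dot\gamma_t|^2\le r^2t'^2\alpha .
$$
Let $K$ and $\Delta$ refer to $\gamma_{t(r)}$. The Gauss equation and the variation formula for mean curvature give
$$
\operatorname{Scal}_g=\frac{2K}{r^2}-H_r^2-|\mathrm{II}|^2-\frac2u\Big(\partial_rH_r+\frac{\Delta u}{r^2}\Big).
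$$
So $g$ is scalar-flat with boundary mean curvature $H$ exactly when
$$
2r\,\partial_ru=u^2\Delta u+(1+q)u-Ku^3,\qquad u(1,\cdot)=2/H.\tag{3}
$$

Both $q$ and $K$ are bounded and nonnegative. Hence a small positive constant is a subsolution, and $Cr^C$ is a supersolution for large $C$. Thus $u$ stays between positive constants on bounded intervals, and standard parabolic theory gives a solution for all $r\ge1$ (as in [EMW, §2]).

For $r\ge R$ we have $q=0$ and $K=1$. By (A), $g$ is asymptotically flat; let $m$ be its mass. Since $H_r>0$, the maximum principle excludes closed minimal surfaces, and the divergence theorem shows that the boundary is outer-minimizing. Therefore $\mathfrak m_B\le m$.

**A differential inequality.** Let $y(r)=r\langle u^{-1}\rangle^2$. Then $y(1)=h^2$, and $r-y(r)\to2m$ as $r\to\infty$ by (A). Dividing (3) by $-u^2$ and averaging gives
$$
2r\langle u^{-1}\rangle'+\langle u^{-1}\rangle=\langle Ku-qu^{-1}\rangle .
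$$
Since $\langle u\rangle\langle u^{-1}\rangle\ge1$, it follows that
$$
y'=\langle u^{-1}\rangle\,\langle Ku-qu^{-1}\rangle\ \ge\ \beta-rt'^2\alpha\,y.\tag{4}
$$
(This is the inequality of [MP, Proposition 2.1], which was inspired by [SWWZ].) For $r\ge R$ it reads $y'\ge1$, so
$$
2m\le R-y(R).\tag{5}
$$

**The barrier.** We run along the path just slowly enough that (4) keeps $y$ from dropping below its initial value $h^2$, up to a small error.

Fix $\delta>0$. Choose a smooth positive function $\lambda\ge\sqrt{\alpha/(4(\beta+\delta))}$ on $[0,1]$ whose primitive $\Lambda(t)=\int_0^t\lambda$ satisfies $\Lambda(1)<L$. Choose a smooth $\chi$ on $[0,\infty)$ with $\chi(0)=0$, $0\le\chi'\le1$, and $\chi=\Lambda(1)$ on $[L,\infty)$. Define $t(r)$ by
$$
\Lambda(t(r))=\chi\big((\sqrt r-1)/h\big).
$$
Then $t(1)=0$, $t=1$ on $[R,\infty)$, and $0\le\lambda t'\le1/(2h\sqrt r)$. So (4) gives
$$
y'\ge\beta-(\beta+\delta)\,y/h^2 .
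$$
In particular, $y'\ge-\delta$ wherever $y\le h^2$. Since $y(1)=h^2$, this forces $y(R)\ge h^2-\delta R$. By (5),
$$
2\mathfrak m_B\le(1+Lh)^2-h^2+\delta R .
$$
Let $\delta\to0$, then take the infimum over $L$ and over paths. This proves (1). ∎

## 3. The conformal factor

By uniformization and (B), we may identify $\Sigma$ with the unit sphere $S^2\subset\mathbb R^3$ so that
$$
\gamma=e^{2\varphi}\sigma,\qquad \langle e^{2\varphi}\rangle=1,\qquad \langle p\,e^{2\varphi}\rangle=0,\tag{6}
$$
where $p$ is the position vector. From now on $\langle\cdot\rangle$, $\nabla$ and $\Delta$ refer to $\sigma$, and $K$ is the curvature of $\gamma$. Thus
$$
-\Delta\varphi=Ke^{2\varphi}-1.\tag{7}
$$

Given $x\in S^2$, we use the height function $s(p)=(1-x\cdot p)/2$. By Archimedes' theorem, $s$ is uniformly distributed on $[0,1]$. Its level circles have round length $4\pi\sqrt{s(1-s)}$.

The next proof combines an isoperimetric inequality with Cauchy–Schwarz on concentric circles. This is a classical device for Liouville's equation; compare Bandle [Ba] and Suzuki [S].

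**Lemma 1.** *If $K>0$, then $\varphi\le\kappa-1$.*

*Proof.* Fix $x$ and put $a=\min K$. Let the cap of height $s$ about $x$ have $\gamma$-area $4\pi v(s)$ and $\gamma$-perimeter $4\pi l(s)$. Inequality (C) with $k=\max K=\kappa a$ gives
$$
\frac{l^2}{v}\ge1-\kappa av .
$$
Now apply (C) with $k=a$ to the cap and to its complement, and add. By Gauss–Bonnet,
$$
\frac{l^2}{v}+\frac{l^2}{1-v}\ge2-a-2(1-a)=a,\qquad\text{that is,}\qquad \frac{l^2}{1-v}\ge av .
$$
Eliminating $a$, we get $l^2\big(\frac1v+\frac\kappa{1-v}\big)\ge1$.

The derivative $v'(s)$ is the mean of $e^{2\varphi}$ over the boundary circle, so Cauchy–Schwarz gives $l^2\le s(1-s)v'$. Hence
$$
\Big(\frac1v+\frac\kappa{1-v}\Big)v'\ge\frac1{s(1-s)} .
$$
This says that $\log\frac{v(1-s)}{s(1-v)^\kappa}$ is nondecreasing in $s$. Its limit as $s\to0$ is $2\varphi(x)$. Using $\log z\le z-1$ with $z=\frac{v(1-s)}{s(1-v)}$, we obtain
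$$
2\varphi(x)\le\frac{v-s}{s(1-v)}+(\kappa-1)\log\frac1{1-v}\qquad(0<s<1).\tag{8}
$$

Regard $s$ as a function of $v\in[0,1]$. By (6),
$$
\int_0^1s\,dv=\langle se^{2\varphi}\rangle=\tfrac12=\int_0^1v\,dv .
$$
So if we multiply (8) by $s(1-v)$ and integrate in $v$, the first term on the right disappears. Since $s\le1$,
$$
2\varphi(x)\int_0^1s(1-v)\,dv\le(\kappa-1)\int_0^1(1-v)\log\frac1{1-v}\,dv=\frac{\kappa-1}4 .
$$
Finally, $s(1-v)\ge\frac s2-(v-\frac12)_+$, so the integral on the left is at least $\frac14-\frac18=\frac18$. ∎

All derivative bounds will come from the following elementary lemma.

**Lemma 2.** *Every smooth function $w$ on $S^2$ satisfies*
$$
\|\nabla w\|^2\le4\,\|\Delta w\|\,\langle|\Delta w|\rangle .
$$
*Consequently $\|\nabla w\|\le2\|\Delta w\|$, and $|\nabla_V\nabla w|\le2\|\nabla\Delta w\|$ for every unit tangent vector $V$.*

*Proof.* Green's formula on $S^2$ is $w(x)=\langle w\rangle+\langle(\log s)\,\Delta w\rangle$. Since $|\nabla_x\log s|=\sqrt{(1-s)/s}$, we have
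$$
|\nabla w(x)|\le\langle s^{-1/2}|\Delta w|\rangle .
$$
Put $F=\|\Delta w\|$ and $I=\langle|\Delta w|\rangle$; we may assume $F>0$. Among functions with values in $[0,F]$ and average $I$, the average against $s^{-1/2}$ is largest for $F\mathbf 1_{\{s\le I/F\}}$. Hence
$$
|\nabla w(x)|\le F\int_0^{I/F}s^{-1/2}\,ds=2\sqrt{FI}.
$$

For a unit vector $V\in T_xS^2$, consider the rotation field $Z(p)=(x\times V)\times p$. It commutes with $\Delta$ and satisfies $|Z|\le1$, $Z(x)=V$ and $\nabla Z(x)=0$. So at $x$,
$$
|\nabla_V\nabla w|=|\nabla(Zw)|\le2\|Z\Delta w\|\le2\|\nabla\Delta w\|.\qquad∎
$$

Put $G=\|\nabla\varphi\|$. The oscillation of $\varphi$ is at most $\pi G$. By (6), $\varphi$ vanishes somewhere, so also $\|\varphi\|\le\pi G$.

**Corollary 3.** *If $K>0$, then $G\le51\eta$, where $\eta=e^{3(\kappa-1)}-1$.*

*Proof.* By Gauss–Bonnet, $K=1$ somewhere, so $|\log K|\le\log\kappa\le\kappa-1\le\eta$. By (7) and Lemma 1,
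$$
-\eta-2\pi G\ \le\ \log K+2\varphi\ \le\ Ke^{2\varphi}-1=-\Delta\varphi\ \le\ \eta .
$$
Since $-\Delta\varphi$ has average zero, the upper bound gives $\langle|\Delta\varphi|\rangle\le2\eta$. Lemma 2 now yields $G^2\le8\eta(\eta+2\pi G)$. Thus $G\le\big(8\pi+\sqrt{64\pi^2+8}\big)\eta\le51\eta$. ∎

## 4. The cost of the conformal path

**Lemma 4.** *If $K\ge0$, then $\zeta(\gamma)\le4Ge^{7\pi G}$.*

*Proof.* Let $\rho=\rho_t=e^{2(1-t)\varphi}/\langle e^{2(1-t)\varphi}\rangle$. Then
$$
\langle\rho\rangle=1,\qquad|\nabla\log\rho|\le2G,\qquad\|\rho\|\le e^{2\pi G}\min\rho\le e^{2\pi G}.
$$
The metrics $\rho_t\sigma$ join $\gamma$ to $\sigma$. By (7), their curvature is
$$
\rho^{-1}\big(t+(1-t)Ke^{2\varphi}\big)\ge te^{-2\pi G}.\tag{9}
$$

As in [MS], we fix the area form by Moser's trick. Solve $\Delta\psi=-\dot\rho$ with $\langle\psi\rangle=0$. Let $\Phi_t$ be the flow of $X=\rho^{-1}\nabla\psi$ with $\Phi_0=\mathrm{id}$, and put $\gamma_t=\Phi_t^*(\rho_t\sigma)$. Since $\dot\rho+\operatorname{div}(\rho X)=0$, the area form of $\gamma_t$ is constant. By (9), $(\gamma_t)$ is a path from $\gamma$ with $\beta(t)\ge te^{-2\pi G}$.

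The tensor
$$
\dot\gamma_t=\Phi_t^*\big((\dot\rho+X\rho)\,\sigma+\rho\,\mathcal L_X\sigma\big)
$$
is trace-free. It is therefore the pull-back of the trace-free part of $\rho\,\mathcal L_X\sigma$. Because $|\rho T|_{\rho\sigma}=|T|_\sigma$ for any 2-tensor $T$,
$$
\alpha\le\tfrac18\|\mathcal L_X\sigma\|^2\le\tfrac12\|\nabla X\|^2\le\max_{|V|=1}|\nabla_VX|^2 .
$$

From $\dot\rho=-2\rho\,(\varphi-\langle\rho\varphi\rangle)$ and $|\varphi-\langle\rho\varphi\rangle|\le\pi G$ we get
$$
\|\dot\rho\|\le2\pi G\|\rho\|,\qquad\|\nabla\dot\rho\|\le2G(1+2\pi G)\|\rho\| .
$$
Lemma 2, applied to $\psi$, gives
$$
|\nabla_VX|\le\frac{|\nabla_V\nabla\psi|+2G|\nabla\psi|}{\rho}\le\frac{\|\rho\|}{\rho}\,4G(1+4\pi G)\le4Ge^{6\pi G}.
$$
Hence
$$
\int_0^1\sqrt{\frac\alpha{4\beta}}\,dt\le4Ge^{7\pi G}\int_0^1\frac{dt}{2\sqrt t}=4Ge^{7\pi G}.\qquad∎
$$

**End of the proof of the Theorem.** Lemma 4 shows that $\zeta(\gamma)$ is finite, and Section 2 proves (1). If $K>0$, then $G\le N$ by Corollary 3, so Lemma 4 gives (2). If $\kappa-1\le10^{-4}$, then $N\le154(\kappa-1)$ and $e^{7\pi N}<3/2$, so $\zeta(\gamma)\le1000(\kappa-1)$. ∎
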